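\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\D}{\mathbb D}\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Rin}{R^{\rm in}}\newcommand{\Rout}{R^{\rm out}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Trace formulae on lattices: the critical exponent]
{Trace formulae for Schr\"odinger operators with complex potentials on cubic lattices: the critical exponent}
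\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators with complex potentials $V\in\ell^p(\Z^d)$, $d\ge3$. We prove trace formulae and a global estimate of the zeros of the regularised determinant for $p\le p_d$, where $p_3=9/5$ and $p_d=(d^2+2d-2)/(3d-2)$ for $d\ge4$. For every $p>p_d$ the eigenvalues of a generic potential violate the Blaschke condition, so this range is exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$. We study the operator $H=H_0+V$ in $\ell^2(\Z^d)$, where
$$
(H_0f)_n=\frac12\sum_{|n-n'|=1}f_{n'},\qquad (Vf)_n=V_nf_n,\qquad V_n\in\C .
$$
If $V\in\ell^p(\Z^d)$ with $p<\infty$, then the spectrum of $H$ outside $\sigma(H_0)=[-d,d]$ consists of isolated eigenvalues $\lambda_j$, which we repeat according to algebraic multiplicity. Put
$$
q_d=\frac{d^2+2d-2}{3d-2},\qquad
p_d=\min\Big\{\frac{d^2}{2d-1},\,q_d\Big\}=
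\begin{cases}9/5,&d=3,\\ q_d,&d\ge4.\end{cases}
$$
Our assumption on the potential is
\begin{equation}\label{V}
V\in\ell^{p_d}(\Z^d).
\end{equation}
We prove trace formulae for $H$ and estimates of its eigenvalues under this condition, and we show that $p_d$ cannot be increased.

\medskip
Korotyaev and Laptev \cite{KL} obtained such formulae and estimates for $V\in\ell^{2/3}$. They showed that the Fredholm determinant, transplanted to the unit disc, is bounded, and used its canonical factorisation. Korotyaev \cite{K}, using resolvent estimates from \cite{KM}, extended this to $p<6/5$ for $d=3$ and $p<4/3$ for $d\ge4$.

This method rests on bounds for $|V|^{1/2}(H_0-\lambda)^{-1}|V|^{1/2}$ that are uniform in $\lambda$. In operator norm, such bounds are known for $p\le3/2$ if $d=3$ (Taira \cite{T}), and for $p<2$ if $d=4$ and $p\le(d+2)/3$ if $d\ge5$ (Chen \cite{Ch}). Tadano and Taira \cite{TT} proved that they fail for $p>(d+2)/3$. Since $p_d>(d+2)/3$ in every dimension, no uniform bound can reach \eqref{V}.

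In $\R^d$, Frank and Sabin \cite{FS} proved uniform Schatten bounds and deduced a Blaschke-type condition for $d/2<p<d^2/(2d-1)$. The sharpness of their eigenvalue bounds is one of the questions in \cite{CF}. Potentials adapted to a Knapp wave packet were used by B\"ogli and Cuenin \cite{BC} to produce a single eigenvalue. One-dimensional examples with many eigenvalues are given in \cite{BS}.

\medskip
We replace uniform bounds by Schatten bounds integrated over the energy, so that the determinant lies in the Smirnov class. The idea of combining Plancherel's theorem in the energy with complex interpolation appears in the work of Korotyaev and Safronov \cite{KS} on Stark operators. On the lattice it leads to an integral of squares of Bessel functions, which we bound by products of one-dimensional Riesz kernels. For $d=3$ the resulting sum over scales at the spectral edges diverges logarithmically, and we also need a cancellation in the third trace. For the converse we construct many quasimodes and turn them into eigenvalues by a very small random perturbation, in the spirit of Sj\"ostrand \cite{Sj}.

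\section{Notation and main results}

Let $\D$ be the unit disc and $\T=\R/2\pi\Z$. As in \cite{KL}, we use the conformal map
$$
\lambda(z)=\frac d2\Big(z+\frac1z\Big):\ \D\to\Lambda\cup\{\infty\},\qquad \Lambda=\C\setminus[-d,d].
$$
We define $z_j\in\D$ by $\lambda(z_j)=\lambda_j$ and choose the branch $\sqrt{\lambda^2-d^2}=\frac d2(z^{-1}-z)$. The norm of $\ell^r$ is $\|\cdot\|_r$, the Schatten classes are $\cB_r$, and $\jb x=1+|x|$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $d$ and on fixed exponents and cutoff functions. Put
$$
\alpha(p)=\frac{(d-1)p}{d-p},\qquad
\alpha_d=\alpha(p_d)=\begin{cases}3,&d=3,\\[2pt] \frac{d^2+2d-2}{2(d-1)},&d\ge4,\end{cases}
\qquad m=\lceil\alpha_d\rceil .
$$
With $R_0(\lambda)=(H_0-\lambda)^{-1}$, define the regularised determinant
$$
D(z)={\det}_m\big(I+VR_0(\lambda(z))\big),\qquad z\in\D .
$$
It is analytic, $D(0)=1$, and its zeros are the $z_j$, with multiplicities; see \cite{FLS}.

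\begin{theorem}\label{T1}
Let $V$ satisfy \eqref{V}. There is a function $g\ge0$ on $\T$ such that
\begin{equation}\label{maj}
\log|D(z)|\le\frac1{2\pi}\int_\T\frac{1-|z|^2}{|e^{it}-z|^2}\,g(t)\,dt\quad(z\in\D),\qquad
\int_\T g\,dt\le C(d)\|V\|_{p_d}^{\alpha_d}.
\end{equation}
Thus $D$ belongs to the Smirnov class. Near $z=0$,
\begin{equation}\label{taylor}
\log D(z)=-\sum_{n\ge1}c_nz^n,\qquad c_1=\dots=c_{m-1}=0,\qquad c_m=\frac{2^m}{m\,d^m}\Tr V^m .
\end{equation}
\end{theorem}

\begin{theorem}[Trace formulae]\label{T2}
Let $V$ satisfy \eqref{V}. Then $\sum(1-|z_j|)<\infty$, the boundary values satisfy $\log|D(e^{it})|\in L^1(\T)$, and there is a finite singular measure $\sigma\ge0$ such that
\begin{equation}\label{fact}
D(z)=\prod_j\frac{|z_j|}{z_j}\frac{z_j-z}{1-\bar z_jz}\cdot
\exp\Big(\frac1{2\pi}\int_\T\frac{e^{it}+z}{e^{it}-z}\,d\nu(t)\Big),
\end{equation}
where $d\nu=\log|D(e^{it})|\,dt-d\sigma$. Moreover,
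\begin{gather}
\frac{\sigma(\T)}{2\pi}+\sum_j\log\frac1{|z_j|}=\frac1{2\pi}\int_\T\log|D(e^{it})|\,dt,\label{tr0}\\
\frac1n\sum_j\big(z_j^{-n}-\bar z_j^{\,n}\big)=c_n+\frac1\pi\int_\T e^{-int}\,d\nu(t),\qquad n\ge1 .\label{trn}
\end{gather}
In particular,
\begin{equation}\label{tr1}
\sum_j\Big(\Re\sqrt{\lambda_j^2-d^2}+i\Im\lambda_j\Big)=\frac d{2\pi}\int_\T e^{-it}\,d\nu(t).
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
i) If $V\in\ell^{p_d}$, then
\begin{equation}\label{est1}
\sum_j(1-|z_j|)+\sigma(\T)+|\nu|(\T)\le C(d)\|V\|_{p_d}^{\alpha_d}.
\end{equation}
ii) If $V\in\ell^{q_d}$, then
\begin{equation}\label{est2}
\sum_j|\Im\lambda_j|\le C(d)\|V\|_{q_d}^{\alpha(q_d)}.
\end{equation}
\end{theorem}

All the exponents in these estimates are optimal.

\begin{theorem}\label{T4}
i) If $p_d<p<\infty$, then $\sum(1-|z_j|)=\infty$ for all $V$ in a dense $G_\delta$ subset of $\ell^p(\Z^d)$.

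ii) If $q_d<p<\infty$, then $\sum|\Im\lambda_j|=\infty$ for all $V$ in a dense $G_\delta$ subset of $\ell^p(\Z^d)$.

iii) The bound for $\sum(1-|z_j|)$ in \eqref{est1} and the bound \eqref{est2} become false if the power of the norm is replaced by any other positive number.
\end{theorem}

\noindent{\bf Remarks.}
1) For the potentials in Theorem \ref{T4} i), the series in \eqref{tr0} diverges and no nonzero function of the Nevanlinna class vanishes at all the $z_j$. Hence no other regularisation of the determinant can enlarge the range \eqref{V}.

2) For $V\in\ell^{2/3}$, the ratio of $D$ and the determinant of \cite{KL} is the exponential of a bounded analytic function. So the measure $\sigma$ is the same as there.

3) The exponent $q_d$ comes from the centre of the spectrum, and $d^2/(2d-1)$ from its edges. The edges prevail only for $d=3$, where $p_3=9/5<13/7=q_3$.

\section{Determinants}

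\subsection{Standard facts}
Under the Fourier transform $\hat f(k)=\sum_n f_ne^{i(n,k)}$, the operator $H_0$ becomes multiplication by $h(k)=\sum_j\cos k_j$. We identify a Fourier multiplier with its symbol and write $A(n-n')$ for its kernel.

$\bullet$ We have $|e^{itH_0}(n)|=\prod_j|J_{n_j}(t)|$, where $J_n$ are the Bessel functions. For fixed $n$ this is $O(t^{-d/2})$, hence integrable. So each matrix element of $R_0(\lambda(z))$ is continuous on $\overline\D$.

$\bullet$ For an integer $N\ge2$ and $N-1\le\alpha\le N$,
\begin{equation}\label{det}
\log|{\det}_N(I+K)|\lesssim\|K\|_{\cB_\alpha}^\alpha .
\end{equation}
This follows from $\log|(1+w)\exp\sum_{j<N}(-w)^j/j|\lesssim|w|^\alpha$ and Weyl's inequality. Also, $\det_N(I+K)$ is continuous in $K\in\cB_N$; see \cite{Si}.

$\bullet$ For a multiplier $\chi$ and $r\ge2$,
\begin{equation}\label{KSS}
\|W\chi\|_{\cB_r}\lesssim\|W\|_r\|\chi\|_{L^r(\T^d)},
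\end{equation}
by interpolation between $r=2$ and $r=\infty$.

$\bullet$ Let $0<\gamma<1$, $a,b>1$, $1/a+1/b=2-\gamma$ and $L\in GL_d(\Z)$. Then
\begin{equation}\label{HLS}
\sum_{n,n'}|f_n|\,|g_{n'}|\prod_{j=1}^d\jb{(L(n-n'))_j}^{-\gamma}\lesssim\|f\|_a\|g\|_b .
\end{equation}
Indeed, a change of variables reduces this to $L=I$. One then applies the Hardy--Littlewood--Sobolev inequality on $\Z$ in each variable, together with Minkowski's inequality.

$\bullet$ If $f$ is analytic in $\Lambda\cup\{\infty\}$ and $f=1+O(\lambda^{-2})$ at infinity, then Jensen's formula for a half-plane reads
\begin{equation}\label{jensen}
\sum_{f(\lambda)=0}(\Im\lambda-y)_+=\frac1{2\pi}\int_\R\log|f(x+iy)|\,dx,\qquad y>0 .
\end{equation}

\subsection{Resolvent estimates integrated over the energy}
In this subsection
\begin{equation}\label{exps}
\alpha=\alpha(p)\in(2,d+1),\quad \gamma=\frac{d+1-\alpha}d,\quad
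\frac1{r_1}+\frac1{r_2}=\frac1p,\quad \alpha<r_1,r_2<\infty .
\end{equation}
Note that $1<p<\alpha$ and $\alpha/p=2-\gamma$, and that $r_1=r_2=2p$ is admissible. All estimates are uniform in $\ve>0$.

\begin{lemma}\label{Lint}
Let $\chi$ be a real multiplier with $|\chi|\le1$. Suppose that
\begin{equation}\label{G}
\int_0^\infty t^{\alpha-2}|(\chi e^{itH_0})(n)|^2dt\le A\sum_L\prod_{j=1}^d\jb{(Ln)_j}^{-\gamma},\qquad n\in\Z^d,
\end{equation}
where $L$ runs over a fixed finite subset of $GL_d(\Z)$. Then
$$
\int_\R\|W_1\chi R_0(x\pm i\ve)W_2\|_{\cB_\alpha}^\alpha dx\lesssim A\big(\|W_1\|_{r_1}\|W_2\|_{r_2}\big)^\alpha .
$$
\end{lemma}

\begin{proof}
By taking adjoints and using Fatou's lemma, we may assume that the sign is $+$ and that $W_1,W_2\ge0$ are finitely supported. Consider the analytic family of finite matrices
$$
T_\zeta(x)=W_1^\zeta\,\chi\,\big(\ve+i(H_0-x)\big)^{-\zeta}\,W_2^\zeta,\qquad 0\le\Re\zeta\le\alpha/2 .
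$$
For $\Re\zeta=0$ we have $\|T_\zeta(x)\|\le e^{\pi|\zeta|/2}$. For $\Re\zeta=\alpha/2$ we use
$$
\big(\ve+i(H_0-x)\big)^{-\zeta}=\frac1{\Gamma(\zeta)}\int_0^\infty t^{\zeta-1}e^{-\ve t}e^{itx}e^{-itH_0}dt .
$$
Apply Plancherel's theorem in $x$ to each matrix element. Then \eqref{G} and \eqref{HLS}, with $a=r_1/\alpha$ and $b=r_2/\alpha$, give
$$
\int_\R\|T_\zeta(x)\|_{\cB_2}^2dx\lesssim e^{\pi|\Im\zeta|}A\,\|W_1^\alpha\|_a\|W_2^\alpha\|_b .
$$
Stein interpolation between $L^\infty(\cB_\infty)$ and $L^2(\cB_2)$ gives the claim at $\zeta=1$.
\end{proof}

By Lemma \ref{LG} in the Appendix, \eqref{G} holds with $\chi=1$ and $A\lesssim1$ whenever $d/2+1<\alpha\le\alpha(q_d)$. This range contains $\alpha_d$, so we obtain the following estimate.

\begin{proposition}\label{Pglob}
For $p=p_d$ and for $p=q_d$,
$$
\int_\R\|W_1R_0(x\pm i\ve)W_2\|_{\cB_\alpha}^\alpha dx\lesssim\big(\|W_1\|_{2p}\|W_2\|_{2p}\big)^\alpha .
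$$
\end{proposition}

Arc length on the circle corresponds to $(d^2-x^2)^{-1/2}dx$, so the edges need a separate estimate. Let $\mu$ run over the dyadic numbers $\mu\le\mu_0$, with $\mu_0=\mu_0(d)$ small. Put
$$
I_\mu=[\mu/2,\mu],\qquad R=R_0(d\cos\theta\pm i\ve),\quad\theta\in I_\mu .
$$
Let $C_0=\pi\sqrt d$. Fix a smooth function $0\le\phi\le1$, equal to $1$ on $[-C_0,C_0]$ and supported in $[-2C_0,2C_0]$. Set
$$
\chi_\mu(k)=\prod_j\phi(k_j/\mu),\qquad \Rin=\chi_\mu R,\qquad \Rout=(1-\chi_\mu)R .
$$

\begin{proposition}\label{Pedge}
Assume \eqref{exps}, and let $R^\sharp$ be any of $R,\Rin,\Rout$. Then
\begin{equation}\label{edge}
\int_{I_\mu}\|W_1R^\sharp W_2\|_{\cB_\alpha}^\alpha d\theta\lesssim\mu^{\min\{d-\alpha,\,1/2\}}\big(\|W_1\|_{r_1}\|W_2\|_{r_2}\big)^\alpha .
\end{equation}
If $p>d/2$, then also
\begin{equation}\label{out}
\|W_1\Rout W_2\|_{\cB_p}\lesssim\mu^{d/p-2}\|W_1\|_{r_1}\|W_2\|_{r_2}.
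\end{equation}
\end{proposition}

\begin{proof}
On $[-\pi,\pi]^d$ we have $d-h(k)\ge2|k|^2/\pi^2$, while $d-d\cos\theta\le d\mu^2/2$. Hence the symbol of $\Rout$ is $O((|k|^2+\mu^2)^{-1})$. Its $L^p$ norm is $O(\mu^{d/p-2})$ if $p>d/2$, and $O(\log(1/\mu))$ otherwise. Write the symbol as a product of two factors whose moduli are its powers $p/r_1$ and $p/r_2$, and apply \eqref{KSS}. This gives \eqref{out}. It also gives \eqref{edge} for $\Rout$, because $p<\alpha$ and $1+\alpha(d/p-2)=d-\alpha$.

The kernel of $\chi_\mu e^{itH_0}$ is a product of one-dimensional integrals, and van der Corput's lemma bounds it by $Ct^{-d/2}$. Suppose that $4C_0\mu t\le\max_j|n_j|$. In the variable with the largest $|n_j|$, the derivative of the phase has modulus at least $|n_j|/2$. Rescaling this variable by $\mu$ and integrating by parts, we get the bound $C\mu^d(1+\mu|n|)^{-d/2}\lesssim(\mu/\jb n)^{d/2}$. For $n=0$ the last bound is trivial for all $t$. Therefore
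$$
|(\chi_\mu e^{itH_0})(n)|\lesssim\big(t+\jb n/\mu\big)^{-d/2},\qquad t>0 .
$$
The integral in \eqref{G} is thus at most $C(\jb n/\mu)^{\alpha-1-d}\lesssim\mu^{d+1-\alpha}\prod_j\jb{n_j}^{-\gamma}$. Since $|dx/d\theta|\asymp\mu$ for $x=d\cos\theta$, Lemma \ref{Lint} gives \eqref{edge} for $\Rin$.
\end{proof}

\subsection{The determinant in dimension three}
For $d\ge4$ we have $\alpha_d<d$, and \eqref{edge} is summable over $\mu$. For $d=3$ it is not, since $\alpha_3=3$. In this subsection $d=3$ and $p=9/5$, and we prove the following substitute.

\begin{proposition}\label{P3}
Let $V\in\ell^p$ and $V^{(l)}=V\one_{\{|V|>1/l\}}$. There are numbers $e_\mu$, independent of $l$ and $\ve$, such that
$$
\int_{I_\mu}\log^+|{\det}_3(I+V^{(l)}R)|\,d\theta\le e_\mu,\qquad\sum_\mu e_\mu\lesssim\|V\|_p^3 .
$$
\end{proposition}

Fix $\eta>0$ so small that the exponents $r_-<r_0<p<r_+$ given by
$$
\frac1{r_-}=\frac1p+5\eta,\qquad\frac1{r_0}=\frac1p+2\eta,\qquad\frac1{r_+}=\frac1p-\eta
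$$
lie in $(7/4,19/10)$. Put $a_0=\alpha(r_0)$ and $a_1=\alpha(r_+)$. Since $1/\alpha(r)=3/(2r)-1/2$,
$$
2<a_0<3<a_1<4,\qquad 1/a_0+2/a_1=1 .
$$
Let $s,s'\in\{r_-,r_0,p,r_+\}$, $2/\bar p=1/s+1/s'$ and $\bar\alpha=\alpha(\bar p)$. Proposition \ref{Pedge} gives
\begin{multline}\label{e3}
\Big(\frac1\mu\int_{I_\mu}\|W_1R^\sharp W_2\|_{\cB_{\bar\alpha}}^{\bar\alpha}d\theta\Big)^{1/\bar\alpha}
+\sup_{\theta\in I_\mu}\|W_1\Rout W_2\|_{\cB_{\bar p}}\\
\lesssim\mu^{3/\bar p-2}\|W_1\|_{2s}\|W_2\|_{2s'}.
\end{multline}

\begin{lemma}\label{Lmat}
Let $X,Y$ be finite matrices and $Q=\|X\|_{\cB_{a_0}}^{a_0}+\|Y\|_{\cB_{a_1}}^{a_1}$. Then
$$
\log|{\det}_3(I+X+Y)|\le\tfrac13|\Tr Y^3|+CQ .
$$
\end{lemma}

\begin{proof}
Split the singular value decompositions at height $1/4$. This gives $X=X'+X''$ and $Y=Y'+Y''$ with $\|X'\|,\|Y'\|\le1/4$. Put $E=X'+Y'$ and $F=X''+Y''$. Then $\|E\|\le1/2$ and
$$
\|E\|_{\cB_4}^4+\|F\|_{\cB_1}+\|F\|_{\cB_2}^2+\sum_{j=1}^3\|Y''\|_{\cB_j}^j\lesssim Q .
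$$
In the identity
$$
{\det}_3(I+E+F)={\det}_3(I+E)\,\det\big(I+(I+E)^{-1}F\big)\,e^{-\Tr F+\Tr EF+\frac12\Tr F^2},
$$
the last two factors have modulus at most $e^{CQ}$. Also, $\log\det_3(I+E)=\frac13\Tr E^3+O(Q)$.

Next, $\|X'\|_{\cB_r}^r\le Q$ for $r\ge a_0$, and $\|Y'\|_{\cB_{a_1}}^{a_1}\le Q$. Each of $3/a_0$, $2/a_0+1/a_1$ and $1/a_0+2/a_1$ is at least $1$. So H\"older's inequality, with exponents whose reciprocals sum to exactly $1$, bounds each of $\Tr X'^3$, $\Tr X'^2Y'$ and $\Tr X'Y'^2$ by $Q$. Finally, $\Tr Y'^3=\Tr Y^3+O(Q)$.
\end{proof}

For a sequence $U$ put
$$
N_\mu(U)=\inf_{U=U_0+U_+}\big(\mu^{3/r_0-5/3}\|U_0\|_{r_0}+\mu^{3/r_+-5/3}\|U_+\|_{r_+}\big).
$$

\begin{lemma}\label{Ltr}
There is $\psi\in C_0^\infty(\R^3\setminus\{0\})$ such that, with $P_\mu$ the multiplier $\psi(\xi/\mu)$, every finitely supported $U$ satisfies
$$
\int_{I_\mu}|\Tr(UR)^3|\,d\theta\lesssim N_\mu(U)^3+\|P_\mu U\|_p^2\|U\|_p .
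$$
\end{lemma}

\begin{proof}
We take $\lambda=3\cos\theta+i\ve$; the other sign follows by complex conjugation. The form $\cT(U_1,U_2,U_3)=\Tr(U_1RU_2RU_3R)$ is cyclic. Up to a constant factor it equals
\begin{gather*}
\iint\hat U_1(\xi_1)\hat U_2(\xi_2)\hat U_3(-\xi_1-\xi_2)\,\Theta(\xi_1,\xi_2)\,d\xi_1d\xi_2,\\
\Theta(\xi_1,\xi_2)=\int_{\T^3}\frac{dk}{(h(k)-\lambda)(h(k+\xi_1)-\lambda)(h(k-\xi_2)-\lambda)} .
\end{gather*}

\emph{Step 1: $|\Theta|\lesssim\mu^{-3}$ if $|\xi_1|,|\xi_2|\le c\mu$, where $c$ is a small constant.}
Let $|\xi|\le c\mu$ and $0\le\tau\le1$. Write $\sin k=(\sin k_j)_{j=1}^3$ and $w=k+\xi+i\tau\sin k$. If $|\sin k|\ge4c\mu$, then
$$
-\Im\big(h(w)-\lambda\big)=\ve+\sum_j\sin(k_j+\xi_j)\sinh(\tau\sin k_j)\ge\ve+\frac\tau2|\sin k|^2 .
$$
If $|\sin k|<4c\mu$, then $w$ is within $O(c\mu)$ of a critical point $k^*\in\{0,\pi\}^3$. In this case $|h(w)-h(k^*)|\lesssim c^2\mu^2$, whereas $|h(k^*)-\lambda|\gtrsim\mu^2$. So for small $c$ we can deform the contour to $k+i\sin k$ without meeting a pole, and
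$$
|\Theta|\lesssim\int_{\T^3}(|\sin k|^2+\mu^2)^{-3}dk\lesssim\mu^{-3}.
$$

\emph{Step 2: low frequencies.}
Take $\psi_0\in C_0^\infty(\{|\xi|<c\})$ equal to $1$ near $0$. Write $U=U^{\rm lo}+U^{\rm hi}$, where $\hat U^{\rm lo}=\psi_0(\xi/\mu)\hat U$. By cyclicity,
$$
\Tr(UR)^3=\cT(U^{\rm lo},U^{\rm lo},U^{\rm lo}+3U^{\rm hi})+\cT(U^{\rm hi},U^{\rm hi},3U^{\rm lo}+U^{\rm hi}).
$$
The kernel of $\psi_0(\xi/\mu)$ is bounded in $\ell^1$ uniformly in $\mu$. So every argument of $\cT$ here has $N_\mu\lesssim N_\mu(U)$ and $\ell^p$ norm $\lesssim\|U\|_p$.

For $1\le r\le2$, the inequalities of H\"older and Hausdorff--Young give $\|\hat f\|_{L^{3/2}(|\xi|\le2c\mu)}\lesssim\mu^{3/r-1}\|f\|_r$. Hence this norm is $\lesssim\mu^{2/3}N_\mu(f)$. By Step 1 and Young's inequality, the first term is $O(\mu^{-1}N_\mu(U)^3)$, as required.

\emph{Step 3: high frequencies.}
In the second term write each $R$ as $\Rin+\Rout$. Consider first a summand containing at least one $\Rout$. Decompose each of the three potentials as in the definition of $N_\mu$. It then suffices to treat $U_j\in\ell^{s_j}$ with $s_j\in\{r_0,r_+\}$.

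Factor $U_j=W_jW_j'$ with $|W_j|=|W_j'|$. The summand becomes the trace of a product of three operators $W_j'R^\sharp W_{j+1}$. Apply \eqref{e3}, with the $\cB_{\bar p}$ norm for one factor containing $\Rout$ and the $\cB_{\bar\alpha}$ norms for the other two. The reciprocals of the three Schatten exponents sum to more than $1$. So H\"older's inequality, in the Schatten classes and in $\theta$, bounds the integral over $I_\mu$ by
$$
C\mu\prod_j\mu^{3/s_j-2}\|U_j\|_{s_j}=C\prod_j\mu^{3/s_j-5/3}\|U_j\|_{s_j}.
$$
These summands therefore contribute $O(N_\mu(U)^3)$.

In the summand with three factors $\Rin$, only frequencies in $\supp\chi_\mu-\supp\chi_\mu$ occur. We may therefore replace $U^{\rm hi}$ by $P_\mu U$, where $\psi=(1-\psi_0)\psi_1$ and $\psi_1\in C_0^\infty$ equals $1$ on $[-4C_0,4C_0]^3$. Now \eqref{e3} with $s=s'=p$ and $\bar\alpha=3$ gives the bound $C\|P_\mu U\|_p^2\|U\|_p$.
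\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $M=\|V\|_p>0$ and $\delta=\min\{p-r_0,r_+-p\}$. Define
$$
a(\rho)=M^{-p}\sum_{V_n\ne0}|V_n|^p\min\Big\{\frac{|V_n|}\rho,\frac\rho{|V_n|}\Big\}^\delta\le1 .
$$
The sum of $a(\rho)$ over a geometric progression with ratio at least $2$ is $O(1)$. Moreover,
\begin{equation}\label{split}
\begin{aligned}
\|V\one_{\{|V|\le\rho\}}\|_r^r&\le\rho^{r-p}M^pa(\rho)&&\text{for }r=r_+,\\
\|V\one_{\{|V|>\rho\}}\|_r^r&\le\rho^{r-p}M^pa(\rho)&&\text{for }r=r_0,r_- .
\end{aligned}
\end{equation}

Take $\rho=M^{-3/2}\mu^{5/2}$, and factor $V^{(l)}=W_2W_1$ with $|W_1|=|W_2|$. Write $W_1RW_2=X+Y$, where $Y$ is the compression to $\{|V|\le\rho\}$. Thus $X$ is a sum of three blocks. We apply \eqref{e3} with $(s,s')=(r_+,r_+)$ to $Y$, with $(r_0,r_0)$ to the diagonal block of $X$, and with $(r_-,r_+)$ and $(r_+,r_-)$ to the other two blocks. Then $\bar\alpha=a_1$ for $Y$, and $\bar\alpha=a_0$ for all three blocks of $X$.

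By \eqref{split}, for each block the integral over $I_\mu$ of the $\bar\alpha$-th power of its norm is at most a constant times
$$
\mu^{3-\bar\alpha}\big(\rho^{\bar p-p}M^pa(\rho)\big)^{\bar\alpha/\bar p}=M^3a(\rho)^{\bar\alpha/\bar p}\le M^3a(\rho).
$$
Here we used $\bar\alpha/\bar p=2/(3-\bar p)$ and $3-\bar\alpha=5(p-\bar p)/(3-\bar p)$.

Next, $\Tr Y^3=\Tr(UR)^3$ with $U=V\one_{\{1/l<|V|\le\rho\}}$. Applying \eqref{split} at height $M\mu^{5/3}$, we get
$$
N_\mu(U)^3\le N_\mu(V)^3\lesssim M^3a(M\mu^{5/3}).
$$
Also $\|P_\mu U\|_p\le2b_\mu$, where $b_\mu=\sup_{\rho'>0}\|P_\mu(V\one_{\{|V|>\rho'\}})\|_p$. By Lemmas \ref{Lmat} and \ref{Ltr}, we may take
$$
e_\mu=C\big(M^3a(M^{-3/2}\mu^{5/2})+M^3a(M\mu^{5/3})+Mb_\mu^2\big).
$$

It remains to prove that $\sum b_\mu^2\lesssim M^2$. Since $1<p<2$, the Littlewood--Paley and Minkowski inequalities give $\sum_\mu\|P_\mu f\|_p^2\lesssim\|f\|_p^2$. We pass to the supremum by the argument of Christ and Kiselev \cite{CK}.

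List the points of $\supp V$ in order of decreasing $|V_n|$, and assign to them consecutive intervals $S_n\subset[0,1]$ of lengths $|V_n|^p/M^p$. For an interval $S\subset[0,1]$ put $(V_S)_n=V_n|S\cap S_n|/|S_n|$. This is additive in $S$, and $\|V_S\|_p^p\le M^p|S|$. Each $V\one_{\{|V|>\rho'\}}$ has the form $V_{[0,x)}$, and $[0,x)$ is a disjoint union of dyadic intervals, at most one of each length. Hence
$$
\Big(\sum_\mu b_\mu^2\Big)^{1/2}\le\sum_{k\ge0}\Big(\sum_{\substack{S\ \rm dyadic\\|S|=2^{-k}}}\sum_\mu\|P_\mu V_S\|_p^2\Big)^{1/2}
\lesssim M\sum_{k\ge0}2^{k(1/2-1/p)}\lesssim M .\qedhere
$$
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\alpha=\alpha_d$, and let $D_l$ be the determinant of $V^{(l)}=V\one_{\{|V|>1/l\}}$. Factor $V=W_2W_1$ with $|W_1|=|W_2|$, and let $K_l(z)$ be the compression of $W_1R_0(\lambda(z))W_2$ to the finite set $\{|V|>1/l\}$. Then $D_l=\det_m(I+K_l)$ is continuous on $\overline\D$, and $D_l\to D$ in $\D$.

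The norms $\|K_l(e^{it})\|_{\cB_\alpha}^\alpha$ increase with $l$; denote their limit by $F(t)$. By \eqref{det}, $\log^+|D_l(e^{it})|\lesssim F(t)$. We let $\ve\to0$ in the estimates of Section 3 and use monotone convergence in $l$.

By Proposition \ref{Pglob}, the integral of $F$ over $\{\dist(t,\pi\Z)\ge\mu_0\}$ is $O(\|V\|_{p_d}^\alpha)$. Proposition \ref{Pedge} bounds the integral over $\pm I_\mu$. The arcs $\pi\pm I_\mu$ are treated in the same way. Indeed, conjugation by $(-1)^{n_1+\dots+n_d}$ changes the sign of $H_0$, so replacing $z$ by $-z$ amounts to replacing $V$ by $-V$.

If $d\ge4$, then $\alpha<d$, and summing \eqref{edge} gives $\int_\T F\lesssim\|V\|_{p_d}^\alpha$. If $d=3$, then $F$ is integrable away from $0$ and $\pi$, and Proposition \ref{P3} controls $\log^+|D_l|$ near these points. In both cases the functions $g_l(t)=\log^+|D_l(e^{it})|$ are uniformly integrable, and $\int_\T g_l\lesssim\|V\|_{p_d}^\alpha$.

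Let $g$ be a weak $L^1$ limit of a subsequence. By subharmonicity, $\log|D_l|$ is at most the Poisson integral of $g_l$. Passing to the limit, we obtain \eqref{maj}.

Finally, \eqref{taylor} follows from $\log\det_m(I+K)=-\sum_{j\ge m}\Tr(-K)^j/j$ and $R_0(\lambda(z))=-2z/d+O(z^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{maj}, the quotient of $D$ by the outer function with boundary modulus $e^g$ is bounded by $1$. A nonzero bounded analytic function in $\D$ is the product of a unimodular constant, a Blaschke product, a singular inner function and an outer function \cite{Koo}. This gives \eqref{fact}, the constant being $1$ because $D(0)=1$. It also gives $\log|D(e^{it})|\le g(t)$ almost everywhere.

The rest is the computation of \cite{KL}. Near $z=0$,
\begin{gather*}
\log\Big(\frac{|z_j|}{z_j}\frac{z_j-z}{1-\bar z_jz}\Big)=\log|z_j|-\sum_{n\ge1}\big(z_j^{-n}-\bar z_j^{\,n}\big)\frac{z^n}n,\\
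\frac{e^{it}+z}{e^{it}-z}=1+2\sum_{n\ge1}e^{-int}z^n .
\end{gather*}
Comparing coefficients in \eqref{taylor} and \eqref{fact} yields \eqref{tr0} and \eqref{trn}. Formula \eqref{tr1} is the case $n=1$, since $\frac d2(z^{-1}-\bar z)=\Re\sqrt{\lambda^2-d^2}+i\Im\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
i) The right-hand side of \eqref{tr0} is at most $\frac1{2\pi}\int g$, and $1-|z_j|\le\log(1/|z_j|)$. Furthermore, $\nu(\T)\ge0$ by \eqref{tr0}, and $d\nu\le g\,dt$. Hence $|\nu|(\T)\le2\int g$. Now use \eqref{maj}.

ii) Apply \eqref{jensen} to $f=\det_N(I+VR_0)=\det_N(I+W_1R_0W_2)$ with $N=\lceil\alpha(q_d)\rceil$. Use \eqref{det} and Proposition \ref{Pglob}, and let $y\to0$. The lower half-plane is treated in the same way.
\end{proof}

\section{Potentials with many eigenvalues}

\subsection{From large resolvents to large determinants}
Let $\Omega\subset\Z^d$ be finite, let $V^0$ be supported in $\Omega$, and let $\tau>0$. Put $V=V^0+\tau\omega$, where the $\omega_n$, $n\in\Omega$, are independent and uniformly distributed on the unit circle, and $\omega=0$ outside $\Omega$. Write
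$$
\cD_V(\lambda)={\det}_2(I+VR_0(\lambda)),\qquad G(\lambda)=\one_\Omega(H_0+V^0-\lambda)^{-1}\one_\Omega .
$$
We denote by $s_M(G)$ the $M$-th largest singular value of $G$.

\begin{lemma}\label{Lrand}
Let $\lambda\notin\sigma(H_0+V^0)$. Then $\E\log|\cD_V(\lambda)|\ge\log|\cD_{V^0}(\lambda)|$. If $s_M(G(\lambda))\ge6|\Omega|/\tau$, then
$$
\E\log|\cD_V(\lambda)|\ge\log|\cD_{V^0}(\lambda)|+M .
$$
\end{lemma}

\begin{proof}
We have $\cD_V=\cD_{V^0}\det(I+\tau\omega G)\,e^{-\tau\Tr\omega R_0}$, and $\E\Tr\omega R_0=0$. The polynomial
$$
\det(I+\tau\omega G)=\sum_{X\subset\Omega}\tau^{|X|}\det G_{XX}\prod_{n\in X}\omega_n
$$
is affine in each variable, and $\E\log|a+b\omega_n|=\max\{\log|a|,\log|b|\}$. By induction on the number of variables,
$$
\E\log|\det(I+\tau\omega G)|\ge\max_{X\subset\Omega}\log\big(\tau^{|X|}|\det G_{XX}|\big).
$$
The choice $X=\emptyset$ proves the first claim.

For the second, note that the matrix $G$ is complex symmetric. We find a large principal minor by the pivoting rule of \cite{BP}, starting from $X=\emptyset$. Suppose that $|X|<M$ and $\tau^{|X|}|\det G_{XX}|\ge3^{|X|}$. The Schur complement $G'=G-G_{\Omega X}G_{XX}^{-1}G_{X\Omega}$ is symmetric and vanishes on the rows and columns in $X$. It differs from $G$ by a matrix of rank less than $M$, so $\|G'\|\ge s_M(G)$. Hence its largest entry $G'_{xy}$ has modulus $b\ge6/\tau$.

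If some diagonal entry of $G'$ has modulus at least $b/2$, let $Y$ consist of its index. Otherwise let $Y=\{x,y\}$; then $|\det G'_{YY}|\ge3b^2/4$. In both cases $|\det G'_{YY}|\ge(3/\tau)^{|Y|}$. Since $\det G_{X\cup Y,X\cup Y}=\det G_{XX}\det G'_{YY}$, we may replace $X$ by $X\cup Y$. We repeat this until $|X|\ge M$.
\end{proof}

\subsection{Quasimodes}
Let $T\to\infty$ and $\mu=T^{-\beta}$. We treat two cases together, with the following parameters ($k^0\in\R^{d-1}$):
$$
\begin{array}{c|c|c|c|c|c}
&\beta&v&L&k^0&J\\\hline
\text{centre}&0<\beta<1/3&1&T\mu^2&(\frac\pi2,\dots,\frac\pi2)&[-\mu,\mu]\\
\text{edge}&0<\beta<1&\mu&T&0&\{d\cos\theta:\mu\le\theta\le2\mu\}
\end{array}
$$
In both cases $L\mu$ and $Tv$ are positive powers of $T$. Fix $0<\eta<1/2$, and put $a=vT^{-2}$ and
\begin{gather*}
\Omega=\{n\in\Z^d:\ |n_1|\le T^{1+\eta},\ \ |n_j-n_1|\le LT^\eta\ \text{ for }j\ge2\},\\
V^0_n=-ia\,n_1\one_\Omega(n).
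\end{gather*}

\begin{lemma}\label{Lquasi}
There is an integer $M\asymp(L\mu)^{d-1}$ with the following property. For every $A>0$ and all sufficiently large $T$, we have $s_M(G(\lambda))\ge T^A/2$ whenever $\dist(\lambda,J)\le T^{-A}$ and $\lambda\notin\sigma(H_0+V^0)$.
\end{lemma}

\begin{proof}
Fix $x\in J$; all bounds below are uniform in $x$. For $k'=(k_2,\dots,k_d)$ with $|k'-k^0|\le\mu$, define $\kappa(k')\in(0,\pi)$ by $h(\kappa,k')=x$. Then $\partial_j\kappa=-\sin k_j/\sin\kappa$ and $\sin\kappa\asymp v$. In the centre case $\kappa=\pi/2+O(\mu)$, so
$$
\partial_j\kappa=-1+O(\mu^2),\qquad\partial_j^2\kappa=O(\mu),\qquad\partial_j^l\kappa=O(1)\quad(l\ge3).
$$
In the edge case $\kappa\asymp\mu$ and $\partial_j^l\kappa=O(\mu^{1-l})$. Put $Y=T(k_1-\kappa)$ and $X_j=\partial_j-\partial_1$ for $j\ge2$. Since $L\mu\ge1$, in both cases
\begin{equation}\label{der}
X_j^lY=O(L^l),\qquad X_j^l(\kappa/v)=O(L^l),\qquad l\ge1 .
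\end{equation}

Choose $M\asymp(L\mu)^{d-1}$ disjoint balls of radius $1/L$ inside $\{|k'-k^0|\le\mu\}$, with centres $k^1,\dots,k^M$. Let $\varphi_0\ne0$ be a smooth function supported in the unit ball of $\R^{d-1}$. Let $\varphi\in C_0^\infty(-c,c)$ equal $1$ near $0$, with $c$ small. Define $u_1,\dots,u_M$ by
$$
\hat u_\iota(k)=\exp\Big(-\frac1a\int_\kappa^{k_1}(\cos\kappa-\cos s)\,ds\Big)\,
\varphi\Big(\frac{k_1-\kappa}v\Big)\,\varphi_0\big(L(k'-k^\iota)\big).
$$
The exponential equals $e^{-Y^2\Psi}$, where
$$
\Psi=\frac1v\int_0^1(1-s)\sin(\kappa+sY/T)\,ds\asymp1
$$
on the support of $\hat u_\iota$. The $u_\iota$ are orthogonal, and $\|u_\iota\|_2^2\asymp T^{-1}L^{1-d}\ge T^{-d}$.

On the Fourier side $H_0-ia\,n_1-x$ acts as $\cos k_1-\cos\kappa-a\partial_1$, which annihilates the exponential. Only the derivative of $\varphi$ remains, and on its support $|Y|\gtrsim Tv$. Therefore
$$
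\|(H_0-ia\,n_1-x)u_\iota\|_2=O(T^{-\infty}).
$$

As a function of $(Y,\kappa/v)$, the product $e^{-Y^2\Psi}\varphi(Y/(Tv))$ has derivatives of every order bounded uniformly in $T$. By \eqref{der}, $\partial_1^l\hat u_\iota=O(T^l)$ and $X_j^l\hat u_\iota=O(L^l)$. Hence, for all $l$,
$$
\|n_1^lu_\iota\|_2=O(T^l),\qquad\|(n_j-n_1)^lu_\iota\|_2=O(L^l).
$$
Let $\Omega'$ be defined like $\Omega$ with both bounds halved, and put $w_\iota=\one_{\Omega'}u_\iota$. It follows that $\|\jb{n_1}(u_\iota-w_\iota)\|_2=O(T^{-\infty})$.

Since $M\lesssim T^{d-1}$, the $w_\iota$ span an $M$-dimensional space on which $\|(H_0+V^0-x)w\|_2=O(T^{-\infty})\|w\|_2$. Let $w$ lie in this space and let $|\lambda-x|\le T^{-A}$. Then $f=(H_0+V^0-\lambda)w$ is supported in $\Omega$, $G(\lambda)f=w$, and $\|f\|_2\le2T^{-A}\|w\|_2$. The min--max principle completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
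Take $\tau=T^{-2}$ and $A=2d+3$. For large $T$ we have $T^A/2\ge6|\Omega|/\tau$. Moreover $|V|\le2vT^{\eta-1}\one_\Omega$ and $|\Omega|\lesssim T^{1+d\eta}L^{d-1}$. In particular $\|V\|_\infty\to0$, so all $|z_j|\ge1/2$. Consequently
$$
|\Im\lambda_j|\lesssim1-|z_j|\asymp\log(1/|z_j|).
$$

In the centre case, integrate Lemma \ref{Lrand} over the line $\Im\lambda=T^{-A}$, and apply \eqref{jensen} to $\cD_V$ and $\cD_{V^0}$. Fubini's theorem applies because $\log|\cD_V|\le\frac12\|VR_0\|_{\cB_2}^2$ has an integrable majorant independent of $\omega$. The integral of $\log|\cD_{V^0}|$ is nonnegative, so Lemma \ref{Lquasi} gives $\E\sum|\Im\lambda_j|\gtrsim\mu M$.

In the edge case, use instead Jensen's formula on a circle $|z|=r$, with $r$ so close to $1$ that $|\lambda(re^{i\theta})-d\cos\theta|\le T^{-A}$. This gives $\E\sum(1-|z_j|)\gtrsim\mu M$.

Choosing a suitable $\omega$, we obtain finitely supported potentials with the following properties. In the centre case,
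$$
\sum|\Im\lambda_j|\gtrsim T^{d-1-(3d-2)\beta},\qquad\|V\|_p^p\lesssim T^{d-p-2(d-1)\beta+(p+d)\eta}.
$$
In the edge case,
$$
\sum(1-|z_j|)\gtrsim T^{d-1-d\beta},\qquad\|V\|_p^p\lesssim T^{d-p-p\beta+(p+d)\eta}.
$$
Let $s$ be the exponent of $T$ in the lower bound. It vanishes at $\beta=\frac{d-1}{3d-2}<\frac13$ in the first case and at $\beta=\frac{d-1}d<1$ in the second. So $s$ can take any value near $0$. In terms of $s$, the centre case and the edge case with $d=3$ read
\begin{align}
\sum|\Im\lambda_j|&\gtrsim T^s,&\|V\|_p^p&\lesssim T^{\,q_d-p+q_ds/\alpha(q_d)+(p+d)\eta},\label{ex1}\\
\sum(1-|z_j|)&\gtrsim T^s,&\|V\|_p^p&\lesssim T^{\,\frac53(\frac95-p)+ps/3+(p+3)\eta}.\label{ex2}
\end{align}
The lower bound in \eqref{ex1} also holds for $\sum(1-|z_j|)$.

Suppose that one of the two bounds in iii) holds with a power $\gamma>0$. Take $p=q_d$ in \eqref{ex1} or $p=9/5$ in \eqref{ex2}, as appropriate, and let $T\to\infty$ and then $\eta\to0$. We get $s\le\gamma s/\alpha(p)$ for small $s$ of both signs. Hence $\gamma=\alpha(p)$, which proves iii).

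Now let $p$ be as in i) or ii), and let $S(V)$ be the corresponding sum. Choosing $s>0$ and $\eta$ small, we obtain finitely supported potentials $U$ with $\|U\|_p$ arbitrarily small and $S(U)$ arbitrarily large.

For an integer $N\ge p$, the function $\det_N(I+VR_0(\lambda))$ depends continuously on $V\in\ell^p$, locally uniformly in $\lambda$. By Hurwitz's theorem, the set $\mathcal O_b=\{V\in\ell^p:S(V)>b\}$ is open for every $b$.

To see that it is dense, we place $U$ far away, as in \cite{B}. Let $V$ and $U$ be finitely supported with $S(U)>b$, and let $U^y$ be the translate of $U$ by $y\in\Z^d$. The kernel of $R_0(\lambda)$ tends to zero at infinity, locally uniformly in $\lambda\in\Lambda$. Hence
$$
\det\big(I+(V+U^y)R_0\big)\to\det(I+VR_0)\det(I+UR_0),\qquad|y|\to\infty,
$$
locally uniformly in $\Lambda$. So $V+U^y\in\mathcal O_b$ for large $|y|$. Since $\|U\|_p$ can be taken arbitrarily small, $\mathcal O_b$ is dense. By Baire's theorem, $\{S=\infty\}=\bigcap_{b\in\mathbb N}\mathcal O_b$ is a dense $G_\delta$ set. \qed

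\section{Appendix, estimates involving Bessel functions}

The first lemma is a weak form of bounds used in \cite{KL,KM}. We include a proof for completeness.

\begin{lemma}\label{LJ}
For $t>0$ and $n\in\Z$ we have $J_n(t)^2\lesssim t^{-1/2}\jb{t-|n|}^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $n\ge0$. Put $u=|t-n|$. We have $J_n(t)=\frac1\pi\Re\int_0^\pi e^{i\Phi}dk$, where $\Phi=t\sin k-nk$ has a monotone derivative. We use van der Corput's lemma repeatedly.

If $n\ge2t$, then $|\Phi'|\ge u\ge t$, so $|J_n(t)|\lesssim\jb u^{-1}$, which suffices. Let $n<2t$, so that $u\le t$. The case $t\le1$ is trivial. Since $|\Phi''|+|\Phi'''|\ge t$, we have $|J_n(t)|\lesssim t^{-1/3}$, which settles the case $u\le t^{1/3}$.

Otherwise put $\delta=(u/t)^{1/2}\le1$. Then $|\Phi'|\ge u/2$ on $[0,\delta]$ and on $[\pi-\delta,\pi]$, while $|\Phi''|\gtrsim(tu)^{1/2}$ in between. Thus $|J_n(t)|\lesssim u^{-1}+(tu)^{-1/4}\lesssim(tu)^{-1/4}$.
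\end{proof}

\begin{lemma}\label{LG}
Let $d/2+1<\alpha\le\alpha(q_d)$ and $\gamma=(d+1-\alpha)/d$. Then, for all $n\in\Z^d$,
$$
\int_0^\infty t^{\alpha-2}\prod_{j=1}^dJ_{n_j}(t)^2dt\lesssim\prod_{j=1}^d\jb{n_j}^{-\gamma}
+\sum_{i=1}^d\jb{n_i}^{-\gamma}\prod_{j\ne i}\jb{|n_j|-|n_i|}^{-\gamma}.
$$
In particular, \eqref{G} holds with $\chi=1$ and $A\lesssim1$.
\end{lemma}

\begin{proof}
The assumption on $\alpha$ says that $\frac{d-2}{2(d-1)}\le\gamma<\frac12$. Put $b=2+\frac d2-\alpha$. Then
$$
b-\gamma=(d-1)\gamma+1-\tfrac d2\in[0,\tfrac12),\qquad 0<b<1 .
$$
We may assume that all $n_j\ge0$. By Lemma \ref{LJ}, the integrand is at most $Ct^{-b}\prod_j\jb{t-n_j}^{-1/2}$. Divide $(0,\infty)$ according to which of the points $0,n_1,\dots,n_d$ is nearest to $t$.

Where $0$ is nearest, $\jb{t-n_j}\gtrsim t+\jb{n_j}$. By H\"older's inequality, this region contributes at most a constant times
$$
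\prod_{j=1}^d\Big(\int_0^\infty t^{-b}\big(t+\jb{n_j}\big)^{-d/2}dt\Big)^{1/d}=C\prod_{j=1}^d\jb{n_j}^{-\gamma}.
$$

Where $n_i\ge1$ is nearest, put $u=|t-n_i|$. Then $t\ge\max\{u,n_i/2\}$, so $t^{-b}\lesssim\jb{n_i}^{-\gamma}u^{\gamma-b}$. Also $\jb{t-n_j}\gtrsim u+\jb{n_j-n_i}$. By H\"older's inequality, this region contributes at most a constant times
$$
\jb{n_i}^{-\gamma}\prod_{j\ne i}\Big(\int_0^\infty\frac{u^{\gamma-b-1/2}\,du}{(u+\jb{n_j-n_i})^{(d-1)/2}}\Big)^{\frac1{d-1}}
=C\jb{n_i}^{-\gamma}\prod_{j\ne i}\jb{n_j-n_i}^{-\gamma}.
$$

For the last assertion, note that $\jb{|n_j|-|n_i|}^{-\gamma}\le\sum_\pm\jb{n_j\pm n_i}^{-\gamma}$. The maps that fix $n_i$ and send each other $n_j$ to $n_j\pm n_i$ belong to $GL_d(\Z)$.
\end{proof}

\end{document}
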